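# Large deviations for fully coupled slow–fast systems driven by fractional Brownian motion: all scaling regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a slow variable driven by fractional Brownian motion of intensity $\sqrt\varepsilon$, coupled to a fast diffusion with time scale $\delta$. Every coefficient may depend on both variables. For each $H>1/2$ we prove the large deviation principle in every regime of $(\varepsilon,\delta)$. For $1/4<H<1/2$ we show that the effective noise intensity is $\varepsilon\delta^{2H-1}$, that the rate function is local in time, and that there is a transition at $\varepsilon\asymp\delta^{2-2H}$. We also prove Hairer and Li's diffusion limit in the case with feedback, which they left open.

## 1. Introduction

### 1.1 Setting

Let $\mathcal Y$ be a compact connected manifold without boundary. On the time interval $[0,1]$ consider the process $Z=(X,Y)\in\mathbb R^d\times\mathcal Y$ given by
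$$dX=f(Z)\,dt+\sqrt\varepsilon\,\sigma_i(Z)\,dB^i,\qquad dY=\frac1\delta V_0(Z)\,dt+\frac1{\sqrt\delta}V_j(Z)\circ dW^j,\qquad Z_0=(x_0,y_0).\tag{1}$$
Repeated indices are summed. Here $B$ is a fractional Brownian motion (fBm) with Hurst index $H\in(\frac14,1)\setminus\{\frac12\}$, and $W$ is an independent Brownian motion.

We assume throughout that the coefficients are smooth and bounded together with all their derivatives. We also assume that the operator $L=L_x=V_0+\frac12\sum_{j\ge1}V_j^2$ on $\mathcal Y$ is elliptic, uniformly in $x$.

Equation (1) is understood through the canonical rough path lift of $(B,W)$ [FV, Ch. 15]. Its solution is the limit in probability of the solutions obtained by interpolating $B$ piecewise linearly. For $H>1/2$ the $dB$-integral is a Young integral.

Let $\mu_x$ be the invariant law of $L_x$, and let $(y_u)$ denote the $L_x$-diffusion. For a function $F(x,y)$ put
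$$P_tF=e^{tL_x}F(x,\cdot),\qquad \bar F(x)=\mu_x(F(x,\cdot)),\qquad \tilde F=F-\bar F .$$
"LDP" means a large deviation principle in $C([0,1],\mathbb R^d)$ with a good rate function.

### 1.2 Previous results

Inahama, Xu and Yang [IXY] proved an LDP for $H>1/2$ when $\sigma=\sigma(x)$ and $\delta=o(\varepsilon)$. Yang and Xu [YX1, YX2] treated $1/4<H<1/2$, and Xu [X] obtained uniformity in the initial condition, under the same two restrictions. Remark 5.6 of [YX2] points out that the method breaks down when $\delta/\varepsilon\not\to0$.

Gailus and Gasteratos [GG] allow $\sigma=\sigma(x,y)$. They then need $H>3/4$ and $\delta\ll\varepsilon\ll\delta^{2\beta}$ for some $\beta\in(2-2H,\frac12)$. To leading order their fast dynamics does not depend on $x$. The introduction of [X] also mentions recent work on fully coupled systems by stochastic sewing. We have not seen that work, and it may overlap with the case $b=0$ of Theorem 1.

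Hairer and Li [HL1] proved averaging for (1) with $H>1/2$ and $\varepsilon=1$. In [HL2] they proved a diffusion limit for $\varepsilon=\delta^{1-2H}$ and $H>1/3$. They state there that they are unable to cover feedback of $X$ into $Y$. For the Markovian large deviation theory see [FW, V, FK, P].

Like [HL1], we take the fast space compact. The cited fBm large deviation papers allow a noncompact fast space and less smooth coefficients, and some use Hölder topologies. We do not pursue those directions.

### 1.3 New results

The Donsker–Varadhan functional of $L_x$ is
$$\mathcal I_x(\nu)=\sup_{g\in C^\infty(\mathcal Y)}\nu\big(-L_xg-\tfrac12|Vg|^2\big),\qquad |Vg|^2=\sum_{j\ge1}(V_jg)^2 .$$
Let $\mathcal M$ be the compact space of measures $dt\,\nu_t(dy)$ on $[0,1]\times\mathcal Y$, where each $\nu_t$ is a probability measure. For absolutely continuous $h$, let $\phi=\Phi(h,\nu)$ solve
$$\dot\phi_t=\nu_t(f(\phi_t,\cdot))+\nu_t(\sigma(\phi_t,\cdot))\,\dot h_t,\qquad\phi_0=x_0 .$$
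Let $\mathcal H$ be the Cameron–Martin space of $B$ on $[0,1]$.

**Theorem 1.** *Let $H>1/2$. Let $\varepsilon,\delta,r\to0$ with $\varepsilon/r\to a\in[0,\infty)$ and $\delta/r\to b\in[0,\infty]$. Then $X$ satisfies the LDP with speed $1/r$ and rate function*
$$I_{a,b}(\phi)=\inf\Big\{\frac{\|h\|_{\mathcal H}^2}{2a}+\frac1b\int_0^1\mathcal I_{\phi_t}(\nu_t)\,dt\ :\ \phi=\Phi(h,\nu)\Big\}.$$
*Here $0/0=0$ and $s/0=\infty$ for $s>0$. The second term is omitted if $b=\infty$.*

The choice $r=\varepsilon$ covers every limit of $\delta/\varepsilon$. For $b=0$ one must take $\nu_t=\mu_{\phi_t}$, which gives the rate function of [IXY] with $\bar\sigma$ in place of $\sigma$. If $\varepsilon\ll\delta$, the choice $r=\delta$ gives a second LDP. No nondegeneracy of $\sigma$ is needed.

For the other two results define
$$\rho=\varepsilon\delta^{2H-1},\qquad K_i=-H\int_0^\infty u^{2H-1}LP_u\sigma_i\,du,\qquad A=\overline{\sigma_i\otimes K_i+K_i\otimes\sigma_i}.$$
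Thus $K_i=\frac12\Gamma(2H+1)(-L)^{1-2H}\tilde\sigma_i$, and $A(x)$ is the fractional Green–Kubo matrix of [HL2]. For $H<1/2$, integration by parts gives
$$A(x)=H(1-2H)\sum_i\int_0^\infty\mathbb E_{\mu_x}\big(\sigma_i(x,y_u)-\sigma_i(x,y_0)\big)^{\otimes2}\,u^{2H-2}\,du.\tag{2}$$
So $A(x)$ is positive definite unless $\xi^\top\sigma(x,\cdot)$ is constant for some $\xi\ne0$.

**Theorem 2.** *Let $1/4<H<1/2$ and $\delta,\rho\to0$. In (b) and (c) assume that $A$ is uniformly positive definite.*

*(a) If $\rho/\delta\to0$, then $X$ satisfies the LDP with speed $1/\delta$ and rate function $I_{0,1}$.*

*(b) If $\rho/\delta\to\gamma^2\in(0,\infty)$, the limit*
$$\Lambda(x,\xi)=\lim_{T\to\infty}\frac1T\log\mathbb E\exp\Big(\xi\cdot\int_0^T\big[f(x,y_u)\,du+\gamma\,\sigma(x,y_u)\,dB_u\big]\Big)$$
*exists. Here $y$ is independent of $B$, and the integral is a Wiener integral given $y$. The process $X$ satisfies the LDP with speed $1/\delta$ and rate function $\int_0^1\sup_\xi[\xi\cdot\dot\phi-\Lambda(\phi,\xi)]\,dt$.*

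*(c) If $\rho/\delta\to\infty$, then $X$ satisfies the LDP with speed $1/\rho$ and rate function*
$$\frac12\int_0^1\big|A(\phi)^{-1/2}\big(\dot\phi-\bar f(\phi)\big)\big|^2dt .$$
*These rate functions are infinite unless $\phi$ is absolutely continuous and $\phi_0=x_0$.*

For $H<1/2$, therefore, neither the speed $1/\varepsilon$ nor the nonlocal rate function of [YX1, YX2] survives when $\sigma$ depends nondegenerately on the fast variable. At $\rho=1$ the limit of $X$ is a diffusion.

**Theorem 3.** *Let $1/4<H<1/2$, or let $H>1/2$ and $\bar\sigma=0$. Let $\varepsilon=\delta^{1-2H}$ and $\delta\to0$. Then $X$ converges in law to the diffusion with generator*
$$\mathcal A\varphi=\bar f\cdot\nabla\varphi+\overline{\sigma_i\cdot\nabla_x(K_i\cdot\nabla\varphi)} .$$
*The conditional law of $X$ given $B$ converges in probability to the same limit.*

**Method.** We condition on $B$ and average the flow of $\sigma\,dB$ over a short sliding window. This turns $X$ into an Itô process, up to a small error. A corrector that depends on the future of $B$ then cancels the singular drift. The construction draws on the Doss–Sussmann transformation (see [CDFO] for its rough version) and on time-dependent correctors from parabolic homogenisation [ZKO].

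## 2. Preliminaries

Let $\mathcal C$ be the space of smooth functions on $\mathbb R^d\times\mathcal Y$ that are bounded with all derivatives, and let $|\cdot|_l$ be the $C^l$ norm. Constants in $O(\cdot)$ are deterministic. Write $\nabla=\nabla_x$ and
$$D_i=\sigma_i\cdot\nabla,\qquad\bar D_i=\bar\sigma_i\cdot\nabla,\qquad\tilde D_i=D_i-\bar D_i .$$

**Mixing.** The heat kernel of $L_x$ at time 1 is bounded above and below, uniformly in $x$. For each $l$ there are $l'$ and $c,C>0$ such that
$$|P_tF-\bar F|_l\le Ce^{-ct}|F|_{l'} .\tag{3}$$
Indeed, by Doeblin's argument and parabolic regularity, $e^{tL_x}$ decays exponentially on $C^l(\mathcal Y)$ modulo constants. Differentiate $\partial_tP_tF=LP_tF$ in $x$, and note that the $x$-derivatives of $L$ kill constants. Duhamel's formula and induction give exponential decay modulo constants for every $x$-derivative of $P_tF$. Now use $P_tF-\bar F=-\int_t^\infty LP_sF\,ds$. In particular $\bar F\in\mathcal C$ whenever $F\in\mathcal C$.

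**Rough flows.** Fix $p\in(1/H,4)$, with $p<2$ if $H>1/2$. For a geometric $p$-rough path $\zeta$, let $\zeta^i_{t,s}$ and $\zeta^{ij}_{t,s}=\int_t^s\zeta^i_{t,u}\,d\zeta^j_u$ be its first two levels. Let $\|\zeta\|_{[t,s]}$ be its homogeneous $p$-variation norm. Let $\Psi_{t,s}$ be the flow of $dx=\sigma(x,y)\,d\zeta$, $dy=0$. If $\omega=\|\zeta\|_{[t,s]}\le1$, then
$$\big|F\circ\Psi_{t,s}-F-\zeta^i_{t,s}D_iF-\zeta^{ij}_{t,s}D_iD_jF\big|_l\le C\omega^3|F|_{l+3}.\tag{4}$$
The shorter expansions have errors $C\omega|F|_{l+1}$ and $C\omega^2|F|_{l+2}$. Only derivatives of $F$ enter the bounds, so $F$ may have a linear part. The same holds for the flow $\bar\Psi$ of $\bar\sigma$. Inverse flows are the identity plus $O(\omega)$, and the flows depend continuously on $\zeta$ in each $C^l$. These are the Euler and flow estimates of [FV, Ch. 10–11], applied to the equation and its variational equations.

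**Exponential estimates.** Limits are taken along sequences of parameters. Given a speed $1/r$, an event holds *with $\lambda$-high probability* ($\lambda$-h.p.) if its complement satisfies $\limsup r\log\mathbb P\le-\lambda$. A quantity is *negligible* if, for all $\eta,\lambda>0$, it is at most $\eta$ in size $\lambda$-h.p.

We use two standard inequalities.

- *Bernstein.* If a continuous martingale starting at 0 has $\langle M\rangle_1\le sr$ $\lambda$-h.p., then $\|M\|_\infty\le C\sqrt{s\lambda}$ $\lambda$-h.p.
- *Borell* [B]. If a set $\mathcal E$ has Gaussian measure at least $1/2$, then $\mathcal E$ plus the Cameron–Martin ball of radius $t$ has measure at least $1-e^{-t^2/2}$.

## 3. Removing the fractional noise

Write $\sqrt\varepsilon B=h+\zeta$ on $[0,1]$, where $h$ is $B$-measurable and absolutely continuous. We take $h=0$ if $H<1/2$. Continue $\zeta$ beyond time 1 either as a constant or, when $h=0$, as $\sqrt\varepsilon B$. Put
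$$f_t=f+\sigma\dot h_t,\qquad C_h=1+\int_0^1|\dot h_t|\,dt .$$
For a window length $0<\theta\le\delta\le1$ define
$$\omega_t=\|\zeta\|_{[t,t+\theta]}+\int_0^\infty\frac{|\zeta_{t,t+\theta u}|}{(1+u)^3}\,du,\qquad Q=\frac1\theta\int_0^1\omega_t^2\,dt,\qquad\kappa=\sup_{t\le1}\omega_t+\|\zeta\|_{[0,2]} .$$
If $\bar\sigma=0$, the last term of $\kappa$ is never used and may be omitted.

The statements of this section hold on the $B$-measurable event $\{\kappa\le1\}$, uniformly in $t\le1$. Martingales refer to the filtration generated by the whole of $B$ and the past of $W$. They are set to zero on $\{\kappa>1\}$.

**Lemma 1.** *Let $G_{t,s}$, for $t\le s\le t+\theta$, be $B$-measurable elements of $\mathcal C$, up to a fixed linear function of $x$. Suppose they are Lipschitz in $t$ and continuous in $s$ for $|\cdot|_3$. Put $U_{t,s}=G_{t,s}\circ\Psi_{t,s}$ and $\hat G_t=\theta^{-1}\int_t^{t+\theta}U_{t,s}\,ds$. Then*
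$$d[\hat G_t(Z_t)]=\Big[\frac{U_{t,t+\theta}-U_{t,t}}\theta+\frac1\theta\int_t^{t+\theta}(\partial_tG_{t,s})\circ\Psi_{t,s}\,ds+\frac{L\hat G_t}\delta+f_t\cdot\nabla\hat G_t\Big](Z_t)\,dt+\frac{V_j\hat G_t(Z_t)}{\sqrt\delta}\,dW^j .$$

*Proof.* If $\zeta$ is absolutely continuous, then $\partial_t(F\circ\Psi_{t,s})=-\dot\zeta^i_tD_i(F\circ\Psi_{t,s})$. So $\partial_t\hat G_t$ equals the first two terms in the bracket minus $\dot\zeta_t^iD_i\hat G_t$. In Itô's formula this last term cancels the contribution of $\sigma\,d\zeta$.

In general, keep $G$ fixed and interpolate $B$ piecewise linearly. The formula contains no $d\zeta$-integral, the flows converge in $C^2$, and the solutions converge uniformly in probability. Hence every term passes to the limit. ∎

**Lemma 2.** *There is a martingale $M$ with $\langle M\rangle_1\le C\theta Q/\delta$ such that*
$$X_t=x_0+\int_0^t\big(f_s+\theta^{-1}\sigma\,\zeta_{s,s+\theta}\big)(Z_s)\,ds+M_t+O\big(C_h\kappa+Q+\delta^{-1}\sqrt{\theta Q}\big).$$

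*Proof.* Take $G_{t,s}=x$. By (4), $\hat G_t=x+O(\omega_t)$ in $C^2$, and $U_{t,t+\theta}-U_{t,t}=\sigma\zeta_{t,t+\theta}+O(\omega_t^2)$. Apply Lemma 1 and use $\int_0^1\omega_t\,dt\le\sqrt{\theta Q}$. ∎

For the rest of this section $\theta=\delta$.

**Lemma 3.** *There is an integer $l$ with the following property. For every $B$-measurable family $g_t\in\mathcal C$ and every $R>0$, there is a martingale $m$ with $\langle m\rangle_1\le CR^2\delta$ and*
$$\Big|\int_0^t\big(g_s(Z_s)-\bar g_s(X_s)\big)ds-m_t\Big|\le CR(\kappa+C_h\delta)+2\int_0^1(|g_s|_l-R)_+\,ds .$$

*Proof.* Replacing $g_s$ by $g_s\min(1,R/|g_s|_l)$ costs the last term, so assume $|g_s|_l\le R$. Take
$$G_{t,s}=G_t=\int_t^1P_{(u-t)/\delta}\,\tilde g_u\,du,\qquad\text{so that}\qquad\partial_tG_t=-\tilde g_t-\delta^{-1}LG_t .$$
For large $l$, (3) gives $|G_t|_5\le CR\delta$. By (4), $|U_{t,s}-G_t|_2\le CR\delta\kappa$. The drift in Lemma 1 is therefore $-\tilde g_t+O(R\kappa+R\delta|f_t|_0)$. The noise coefficient is $O(R\sqrt\delta)$, and $\hat G_t=O(R\delta)$. ∎

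Define the corrector
$$k^i_u=-LP_u\sigma_i,\qquad\chi_t=\int_0^\infty k^i_u\,\zeta^i_{t,t+\delta u}\,du .$$
We have $\int_0^\infty k_u^i\,du=\tilde\sigma_i$ and $\partial_uk^i_u=Lk^i_u$. Also $\bar\chi_t=0$, and $|\chi_t|_l\le C_l\omega_t$ by (3). Differentiating $\chi_t+\tilde\sigma\zeta_t=\delta^{-1}\int_t^\infty k^i_{(v-t)/\delta}\,\zeta^i_v\,dv$ gives
$$\partial_t(\chi_t+\tilde\sigma\zeta_t)=-\delta^{-1}L\chi_t .\tag{5}$$
Finally put
$$N^i_t=\tilde\sigma_j\,(\zeta^{ij}-\zeta^i\zeta^j)_{t,t+\delta}+\chi_t\,\zeta^i_{t,t+\delta}-L\chi_t\;\frac1\delta\int_t^{t+\delta}\zeta^i_{t,s}\,ds .$$

**Proposition 4.** *Let $\varphi\in C_b^\infty(\mathbb R^d)$, or let $\varphi$ be linear. There are $B$-measurable $\mathcal R_t\in\mathcal C$ such that*
$$\varphi(X_t)=\varphi(x_0)+\int_0^t\big(f_s\cdot\nabla\varphi+\delta^{-1}\mathcal R_s\big)(Z_s)\,ds+M^\varphi_t+O(C_h\kappa),$$
*where*
$$dM_t^\varphi=\delta^{-1/2}\big[V_j\chi_t\cdot\nabla\varphi+O(\kappa\omega_t)\big](Z_t)\,dW^j,$$
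$$|\mathcal R_t|_l\le C_l\,\omega_t^2,\qquad\bar{\mathcal R}_t=\overline{D_i(N^i_t\cdot\nabla\varphi)}+O(\kappa\omega_t^2).$$
*In particular,*
$$X_t=x_0+\int_0^tf_s(Z_s)\,ds+M_t+O(C_h\kappa+Q),\qquad\langle M\rangle_1\le CQ.\tag{6}$$

*Proof.* The error terms in this proof hold in every $C^l$. Let $\varphi_s=\varphi\circ\bar\Psi_{0,s}^{-1}$. Then $\varphi_s=\varphi+O(\kappa)$ and $\varphi_s\circ\bar\Psi_{t,s}=\varphi_t$. Hence $\varphi_s=\varphi_t+O(\omega_t)$ for $t\le s\le t+\delta$. Take
$$G_{t,s}=\varphi_s+(\chi_t-\tilde\sigma\zeta_{t,s})\cdot\nabla\varphi_s .$$
By (5), $\partial_tG_{t,s}=-\delta^{-1}L\chi_t\cdot\nabla\varphi_s$. So the drift in Lemma 1 is $f_t\cdot\nabla\hat G_t+\delta^{-1}\mathcal R_t$, where
$$\mathcal R_t=U_{t,t+\delta}-U_{t,t}+\frac1\delta\int_t^{t+\delta}\big[LU_{t,s}-(L\chi_t\cdot\nabla\varphi_s)\circ\Psi_{t,s}\big]ds.\tag{7}$$

Drop the subscripts $t,s$ on $\zeta$. Subtracting the expansions (4) of $\varphi_s\circ\Psi_{t,s}$ and $\varphi_s\circ\bar\Psi_{t,s}$ gives
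$$\varphi_s\circ\Psi_{t,s}=\varphi_t+\zeta^i\tilde D_i\varphi_s+\zeta^{ij}(D_iD_j-\bar D_i\bar D_j)\varphi_s+O(\omega_t^3).$$
Expand the second term of $G_{t,s}$ along $\Psi_{t,s}$ to first order and add. The terms $\zeta^i\tilde D_i\varphi_s$ cancel, leaving
$$U_{t,s}=\varphi_t+\chi_t\cdot\nabla\varphi_s+\zeta^{ij}(D_iD_j-\bar D_i\bar D_j)\varphi_s+\zeta^iD_i(\chi_t\cdot\nabla\varphi_s)-\zeta^i\zeta^jD_i\tilde D_j\varphi_s+O(\omega_t^3).\tag{8}$$
Thus $U_{t,s}$ and $\hat G_t$ both equal $\varphi_t+\chi_t\cdot\nabla\varphi_t+O(\omega_t^2)$. Since $\varphi_t$ does not depend on $y$, (7) gives $\mathcal R_t=O(\omega_t^2)$. We also get $\hat G_t=\varphi+O(\kappa)$ and the stated form of $M^\varphi$.

It remains to average (7) under $\mu_x$. The functions $LU_{t,s}$, $\chi_t\cdot\nabla\varphi_s$ and $L\chi_t\cdot\nabla\varphi_s$ have mean zero. Also $\overline{D_iD_j\varphi}-\bar D_i\bar D_j\varphi=\overline{D_i\tilde D_j\varphi}$. So (8) produces the first two terms of $N^i_t$, and the first-order expansion of $(L\chi_t\cdot\nabla\varphi_s)\circ\Psi_{t,s}$ produces the third. Replacing $\varphi_s$ by $\varphi$ in these terms costs $O(\kappa\omega_t^2)$. ∎

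## 4. Proof of Theorem 1

### 4.1 Exponential approximation

The covariance kernel $H(2H-1)|t-s|^{2H-2}$ of $\dot B$ defines a compact operator on $L^2[0,1]$. Hence $\mathcal H$ embeds compactly in $W^{1,2}$.

Let $\Pi_n$ be the projection onto the first $n$ vectors of an orthonormal basis of $\mathcal H$. There are positive numbers $\alpha_n\to0$ with $\|e-\Pi_ne\|_{W^{1,2}}\le\alpha_n\|e\|_{\mathcal H}$. Put $h^n=\sqrt\varepsilon\,\Pi_nB$. Since $\|h^n\|^2_{\mathcal H}/\varepsilon$ is chi-square with $n$ degrees of freedom,
$$\limsup r\log\mathbb P(\|h^n\|_{\mathcal H}\ge s)\le-\frac{s^2}{2a}\qquad\text{for every }n.\tag{9}$$
Let $\nu^Y\in\mathcal M$ be the occupation measure of $(t,Y_t)$.

**Lemma 5.** *For all $\eta,\lambda>0$ there is $n$ such that $\|X-\Phi(h^n,\nu^Y)\|_\infty\le\eta$ $\lambda$-h.p.*

*Proof.* Take $h=h^n$ and stop $\zeta$ at time 1. Let $\theta=\delta$ if $b<\infty$, and $\theta=r$ if $b=\infty$. Then $\varepsilon,\theta\le Cr$.

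As $p<2$, both $\kappa$ and $Q^{1/2}$ are seminorms of the path. For a stopped path $e\in W^{1,2}$, Young's convolution inequality gives
$$\kappa(e)+\big(Q(e)/\theta\big)^{1/2}\le C\|\dot e\|_{L^2}.$$
For the stopped fBm, $\mathbb E\kappa\le C$, and $\mathbb EQ\le C\theta^{2H-1}$ by scaling. By Jensen's inequality the same bounds hold for $B-\Pi_nB$, which is independent of $\Pi_nB$. Borell's inequality now gives, $\lambda$-h.p.,
$$\kappa+(Q/r)^{1/2}\le C\big(\sqrt\varepsilon+\theta^{H-1/2}+\alpha_n\sqrt\lambda\big).$$
By (9), $C_h\le C_\lambda$ $\lambda$-h.p., with $C_\lambda$ independent of $n$.

Take $n$ large. Use (6) if $b<\infty$. If $b=\infty$, use Lemma 2 together with $\theta^{-1}\int_0^1|\zeta_{s,s+\theta}|\,ds\le(Q/r)^{1/2}$. In both cases Bernstein's inequality yields
$$\sup_t\Big|X_t-x_0-\int_0^tf_s(Z_s)\,ds\Big|\le C_\lambda\alpha_n\qquad\lambda\text{-h.p.}$$
Since $\int_0^1|f_s|_1\,ds\le CC_h$, Gronwall's lemma finishes the proof. ∎

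### 4.2 Upper bound

For $g\in C^\infty([0,1]\times\mathcal Y)$ put
$$J_g(\phi,\nu)=\int_0^1\nu_t\big(-Lg_t-\tfrac12|Vg_t|^2\big)\,dt,$$
with the coefficients evaluated at $x=\phi_t$. Each $J_g$ is continuous. Moreover
$$J:=\sup_gJ_g=\int_0^1\mathcal I_{\phi_t}(\nu_t)\,dt .$$
To see this, maximise at each $t$ over finitely many elements of a countable $C^2$-dense set, and then mollify in time.

By Gronwall's lemma, $\Phi$ is continuous on $W^{1,2}\times\mathcal M$. Closed balls of $\mathcal H$ are compact in $W^{1,2}$, and $J$ is lower semicontinuous. So $I_{a,b}$ is a good rate function.

The exponential martingale associated with $g_t(Y_t)$ gives
$$\mathbb E\big[\exp\big(\delta^{-1}J_g(X,\nu^Y)\big)\,\big|\,B\big]\le\exp\big(2\|g\|_\infty+\|\partial_tg\|_\infty\big).\tag{10}$$

Let $F$ be closed and let $0<\lambda<\inf_FI_{a,b}$. Choose a closed ball $\mathcal K\subset\mathcal H$ such that, for every $n$, $h^n\in\mathcal K$ $\lambda$-h.p. We claim that each point $(h,\nu,\phi)$ of the graph of $\Phi$ over $\mathcal K\times\mathcal M$ has a neighbourhood $O$ with
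$$\limsup r\log\mathbb P\big(X\in F,\ (h^n,\nu^Y,X)\in O\big)\le-\lambda\qquad\text{for all }n.$$
This is clear if $\phi\notin F$. Otherwise the cost of $(h,\nu)$ exceeds $\lambda$. On a small neighbourhood, $\|\cdot\|_{\mathcal H}$ is at least $\|h\|_{\mathcal H}-\eta$, and $J_g$ is at least $J_g(\phi,\nu)-\eta$. The first condition is $B$-measurable and is estimated by (9). The second is estimated given $B$ by (10). Multiply the two bounds, choose $g$ nearly optimal, and take $\eta$ small. This proves the claim.

The graph is compact, so finitely many sets $O$ cover a uniform neighbourhood of it. By Lemma 5, $(h^n,\nu^Y,X)$ lies in that neighbourhood $\lambda$-h.p. for some $n$. Hence $\limsup r\log\mathbb P(X\in F)\le-\lambda$.

### 4.3 Lower bound

**Lemma 6.** *Let $L,L'$ be smooth uniformly elliptic diffusion operators on $\mathcal Y$ whose coefficients are bounded in $C^1$ and $\eta$-close in $C^1$. For small $\eta$, their Donsker–Varadhan functionals satisfy $\mathcal I'\le(1+C\eta)\mathcal I+C\eta$.*

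*Proof.* Rescaling $g$ gives $\sup_g\nu(-Lg-\frac s2|Vg|^2)=\mathcal I(\nu)/s$ for $s>0$.

Let $L^0$ be the divergence-form operator with the same principal part as $L$. Then
$$-L^0g-\tfrac12|Vg|^2\le-Lg-\tfrac14|Vg|^2+C,$$
so $\mathcal I^0\le2\mathcal I+C$. For the symmetric operator $L^0$, the value $\mathcal I^0(\nu)$ is the Dirichlet form of $\sqrt{d\nu/dy}$, and it is infinite if there is no such $W^{1,2}$ function [DV, Thm 5]. So $\mathcal I(\nu)<\infty$ implies $\nu=\psi^2dy$ with $\|\psi\|^2_{W^{1,2}}\le C(1+\mathcal I(\nu))$. One integration by parts gives
$$|\nu((L-L')g)|\le C\eta\,\|\psi\|_{W^{1,2}}\,\nu(|Vg|^2)^{1/2}\le C\eta\big(1+\mathcal I(\nu)+\nu(|Vg|^2)\big).$$
Since $|V'g|^2\ge(1-C\eta)|Vg|^2$, we obtain $\mathcal I'\le\mathcal I/(1-C\eta)+C\eta(1+\mathcal I)$. ∎

Fix $(h,\nu)$ of finite cost and let $\phi=\Phi(h,\nu)$.

*Smoothing.* If $b>0$, we may assume that $\nu_t$ is piecewise constant in $t$ and has a smooth positive density. To see this, perform three operations:

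1. Average $\nu_t$ over time intervals of length $1/k$.
2. Push it forward by the time-one map of $\sum_jv_jV_j(x_0,\cdot)$, and average over $v$ against a smooth density supported in $|v|\le1/k$. The result has a smooth density, because the $V_j$ span the tangent space.
3. Mix in the normalised volume measure with weight $1/k$.

The resulting measures $\nu^k$ converge to $\nu$, so $\phi^k=\Phi(h,\nu^k)\to\phi$. Pushing $\nu_t$ forward is equivalent to pulling $L$ back, which changes its coefficients by $O(1/k)$. Convexity and Lemma 6 therefore give $\limsup J(\phi^k,\nu^k)\le J(\phi,\nu)$.

*Tilting.* For such $\nu$, let $g_t(x,\cdot)$ be the mean-zero solution of the linear elliptic equation
$$\nu_t\big(L_xu+V_jg_t\,V_ju\big)=0\qquad\text{for all }u\in C^\infty(\mathcal Y).$$
Then $g_t\in\mathcal C$ by elliptic regularity. For every $x$, the measure $\nu_t$ is the invariant law of $L_x+(V_jg_t)V_j$. Since $g_t$ is the maximiser in the definition of $\mathcal I_x$, we have $\mathcal I_x(\nu_t)=\frac12\nu_t(|Vg_t|^2)$. If $b=0$, then $\nu_t=\mu_{\phi_t}$ and we take $g=0$.

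By the Cameron–Martin and Girsanov theorems there is a measure $\mathbb P'$ under which $B-h/\sqrt\varepsilon$ is an fBm and $W-\delta^{-1/2}\int Vg_t(Z_t)\,dt$ is an independent Brownian motion. Under $\mathbb P'$, Lemma 1 holds with the tilted generator. So Section 3 applies on each time interval on which $g_t$ is constant.

Take $\zeta=\sqrt\varepsilon B-h$ and $\theta=\delta$. Then $\kappa,Q\to0$ in $\mathbb P'$-probability. By (6) and Lemma 3, $X$ solves the integral equation averaged under the tilted invariant laws, up to an error tending to zero. The path $\phi$ solves that equation exactly. By Gronwall's lemma, $X\to\phi$ in $\mathbb P'$-probability. Lemma 3 also gives
$$r\operatorname{Ent}(\mathbb P'|\mathbb P)=\frac r{2\varepsilon}\|h\|_{\mathcal H}^2+\frac r{2\delta}\,\mathbb E'\!\int_0^1|Vg_t|^2(Z_t)\,dt\longrightarrow\frac{\|h\|_{\mathcal H}^2}{2a}+\frac{J(\phi,\nu)}b .$$
Apply the inequality $\log\mathbb P(E)\ge-(\operatorname{Ent}(\mathbb P'|\mathbb P)+\log2)/\mathbb P'(E)$ to $E=\{\|X-\phi\|_\infty<\eta\}$. This proves the lower bound, and Theorem 1. ∎

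## 5. The Green–Kubo formula and Theorem 3

From now on $B$ is two-sided, $h=0$ and $\zeta=\sqrt\varepsilon B$. The process $\beta_u=\delta^{-H}B_{\delta u}$ is again an fBm. Let $w_u,\Gamma_u,n^i_u$ be the quantities $\omega,\chi,N^i$ built from $\beta$ with $\theta=\delta=1$. They are stationary and ergodic, and have moments of all orders. Write $\operatorname{av}(F)=\delta\int_0^{1/\delta}F_u\,du$. For $\theta=\delta$, scaling gives
$$\omega_{\delta u}=\sqrt{\rho\delta}\,w_u,\qquad\chi_{\delta u}=\sqrt{\rho\delta}\,\Gamma_u,\qquad N^i_{\delta u}=\rho\delta\,n^i_u,\qquad Q=\rho\operatorname{av}(w^2).$$
Put $S_u=\sum_j(V_j\Gamma_u)^{\otimes2}$.

**Lemma 7.** *We have $\mathbb En^i_0=K_i$ and $\mathbb E\bar S_0=A$. In particular $A\ge0$.*

*Proof.* The covariance $c(u,s)=\frac12(u^{2H}+s^{2H}-|u-s|^{2H})$ vanishes on both axes, and
$$(\partial_u+\partial_s)c=H(u^{2H-1}+s^{2H-1}).$$
The second level of $\beta$ satisfies $\mathbb E\beta^{ij}_{0,1}=\frac12\mathbf 1_{i=j}$. Using $Lk_u=\partial_uk_u$ and integrating by parts,
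$$\mathbb En^i_0=-\tfrac12\tilde\sigma_i+\int_0^\infty k^i_u\int_0^1(\partial_s+\partial_u)c\;ds\,du=-\tfrac12\tilde\sigma_i+\int_0^\infty k^i_u\big(Hu^{2H-1}+\tfrac12\big)du=K_i .$$

For the second identity, pair with a fixed covector, so that $\Gamma$ and $k^i$ are scalar. Invariance of $\mu_x$ gives $\overline{|V\Gamma|^2}=-2\,\overline{\Gamma L\Gamma}$. Hence
$$\mathbb E\,\overline{|V\Gamma_0|^2}=-\iint c\,(\partial_u+\partial_s)\overline{k^i_uk^i_s}\,du\,ds=\iint\overline{k^i_uk^i_s}\,H(u^{2H-1}+s^{2H-1})\,du\,ds=2\,\overline{\sigma_iK_i}.\qquad∎$$

**Proof of Theorem 3.** Here $\rho=1$. Since $\sup_{u\le1}w_u$ has all moments, $\sup_t\omega_t\to0$ in probability. If $H<1/2$, then also $\varepsilon\to0$. So $\kappa\to0$ in probability in both cases.

Apply Proposition 4 to the coordinate functions. It shows that $X$ is within $O(\kappa)$ of an Itô process whose coefficients are bounded by $C(1+w_{t/\delta}^2)$. By Kolmogorov's criterion, $X$ is tight.

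Let $\varphi\in C_c^\infty$ and put $F_u=\bar f\cdot\nabla\varphi+\overline{D_i(n^i_u\cdot\nabla\varphi)}$. Apply Lemma 3 to $g_t=f\cdot\nabla\varphi+\delta^{-1}\mathcal R_t$, which satisfies $|g_t|_l\le C(1+w^2_{t/\delta})$. Letting $\delta\to0$ and then $R\to\infty$ gives
$$\varphi(X_t)-\varphi(x_0)-\int_0^tF_{s/\delta}(X_s)\,ds-M^\varphi_t\to0\qquad\text{in probability.}$$
For fixed $x$, the ergodic theorem and Lemma 7 give $\int_0^tF_{s/\delta}(x)\,ds\to t\mathcal A\varphi(x)$ in probability, uniformly in $t$. Also $|F_u|_1\le C(1+w_u^2)$. By tightness, $X$ can be approximated uniformly by step functions on a fixed grid with values in a fixed finite set. Hence $F_{s/\delta}(X_s)$ may be replaced by $\mathcal A\varphi(X_s)$.

The martingales $M^\varphi$ are bounded in $L^2$, so every limit point solves the martingale problem for $\mathcal A$. This problem is well posed: the drift is Lipschitz, and the diffusion matrix $A\in C_b^2$ has a Lipschitz square root.

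The same proof works after conditioning on any $B$-measurable events with probabilities bounded below, because $M^\varphi$ remains a martingale. This gives convergence in probability of the conditional laws. ∎

## 6. Proof of Theorem 2

Let $H<1/2$. Take $r=\delta$ in (a) and (b), and $r=\rho$ in (c). In all cases $\varepsilon=\rho\delta^{1-2H}=o(r)$. Moreover
$$\kappa\le C\sqrt\varepsilon\,\Big(\|B\|_{[0,2]}+\sup_{t\ge0}\frac{|B_t|}{1+t}\Big),$$
and the bracket has Gaussian tails. So $\kappa$ is negligible.

### 6.1 Concentration, and part (a)

**Lemma 8.** *Let $\mathbb P(\beta\in\mathcal E)\ge1/2$, where $\mathcal E$ may depend on $\delta$. Then $\lambda$-h.p. there are $\beta^0\in\mathcal E$ and a function $s_u\ge0$ such that*
$$w_u\le C\big(w_u(\beta^0)+s_u\big),\qquad|\Gamma_u-\Gamma_u(\beta^0)|_l\le C_ls_u,\qquad\operatorname{av}(s^2)\le C\lambda\delta/r .$$

*Proof.* By Borell's inequality, $\lambda$-h.p. we have $\beta=\beta^0+e$ with $\beta^0\in\mathcal E$ and $\|e\|^2\le2\lambda/r$. By Plancherel's theorem, the Cameron–Martin norm of two-sided fBm is
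$$\|e\|^2=c_H\iint_{\mathbb R^2}\frac{|e_u-e_v|^2}{|u-v|^{2+2H}}\,du\,dv .$$
Let $p'=1/(H+\frac12)$. By the Besov–variation embedding [FV, App. A], the squared $p'$-variation norm of $e$ on $[u,u+1]$ is at most a constant times this integral over $[u,u+1]^2$. Define $s_u$ like $w_u$, using $e$ and the $p'$-variation. Splitting long increments into unit ones, we get $\int s_u^2\,du\le C\|e\|^2$.

Since $1/p+1/p'>1$, for $\beta^0$ outside a null set the lift of $\beta^0+e$ is the translate of the lift of $\beta^0$. The $p$-variation norm of the translate is at most a constant times the $p$-variation norm of $\beta^0$ plus the $p'$-variation norm of $e$ [FV, §§9.4, 15.8]. This gives the bound on $w$. The bound on $\Gamma$ follows from linearity. ∎

Take $\mathcal E=\{\operatorname{av}(w^2)\le2\,\mathbb Ew_0^2\}$, and run the same argument with time rescaled by $\theta$ in place of $\delta$. For any window $\theta\le\delta$ we obtain
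$$Q\le C(1+\lambda)\,\varepsilon\theta^{2H-1}\qquad\lambda\text{-h.p.}\tag{11}$$

In case (a), take $\theta=\delta$. Then $Q/r$ is negligible by (11). By (6), Bernstein's inequality and Gronwall's lemma, $\|X-\Phi(0,\nu^Y)\|_\infty$ is negligible. This is Lemma 5 with $h^n=0$. Sections 4.2 and 4.3 now apply with $\mathcal K=\{0\}$ and $h=0$, and they prove (a).

### 6.2 A criterion for the LDP

The next lemma is a version of the exponential martingale method of [FW, FK].

**Lemma 9.** *Let $\Lambda(x,\xi)$ be continuous, convex in $\xi$, and bounded for bounded $\xi$. Assume $\Lambda(x,0)=0$ and $\Lambda\ge c|\xi|^2-C|\xi|$.*

*Suppose that for every $R$ there is $C_R$ with the following property. Let $n,\eta,\lambda$ be given, and let $\xi_t$ be any process adapted to $X$, bounded by $R$, and constant on each interval $[\frac in,\frac{i+1}n)$. Then there is a positive mean-one martingale $\mathcal D$ such that $\mathbb E\mathcal D_1^2\le e^{C_R/r}$ and*
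$$\sup_t\Big|r\log\mathcal D_t-\int_0^t\big(\xi_s\cdot dX_s-\Lambda(X_s,\xi_s)\,ds\big)\Big|\le\eta\qquad\lambda\text{-h.p.}\tag{12}$$

*Then $X$ satisfies the LDP with speed $1/r$ and rate function $I(\phi)=\int_0^1\ell(\phi,\dot\phi)\,dt$, where $\ell(x,v)=\sup_\xi[\xi\cdot v-\Lambda(x,\xi)]$.*

*Proof.* The function $\ell$ is continuous, uniformly superlinear in $v$, and at most $C(1+|v|^2)$. For $\phi_0=x_0$, convex duality shows that $I(\phi)$ is the supremum of $\int(\xi\cdot d\phi-\Lambda(\phi,\xi)\,dt)$ over deterministic step functions $\xi$. Hence the level sets of $I$ are compact and bounded in total variation.

*Upper bound.* Take $\xi$ equal to $\pm R$ times a coordinate vector on one grid interval, and zero elsewhere. By (12) and Doob's inequality, for large $n$ the oscillation of $X$ on each grid interval is at most $C(\lambda+1)/R$, $\lambda$-h.p. So $X$ is exponentially tight. Deterministic $\xi$ and Markov's inequality give the local upper bound. The full upper bound follows.

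*Lower bound.* Let $I(\phi)<\infty$. We may assume that $\phi$ is Lipschitz. Indeed, slow $\phi$ down by the factor $s=\max(1,|\dot\phi|/k)$ and restrict it to $[0,1]$. The new paths converge to $\phi$ as $k\to\infty$. Their actions have upper limit at most $I(\phi)$, because $s\,\ell(x,v/s)\le\ell(x,v)+(s-1)\ell(x,0)$.

Fix $\eta<1/2$ and put
$$I_\eta=\int_0^1\sup_{|x-\phi_t|\le2\eta}\ell(x,\dot\phi_t)\,dt .$$
Choose $k$ with $k\eta^2/2>I_\eta+1$. Let $R=k\eta$ and $\lambda=C_R+1$. Put $e_i=(X-\phi)_{i/n}$, and let $\iota$ be the first index with $|e_i|>\eta$, or $n$ if there is none. Take $\xi=-ke_i$ on the $i$-th interval for $i<\iota$, and $\xi=0$ afterwards.

For large $n$, the following two bounds hold $\lambda$-h.p.:

- $X-\phi$ oscillates by less than $\eta$ on each grid interval;
- $k\sum_i|e_{i+1}-e_i|^2<\eta$.

This follows from the upper bound, since for large $n$ these conditions define an open set containing $\{I\le\lambda\}$. Summation by parts and (12) then give, $\lambda$-h.p.,
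$$r\log\mathcal D_1\le\eta-k\sum_{i<\iota}e_i\cdot(e_{i+1}-e_i)+\int_0^{\iota/n}\ell(X,\dot\phi)\,dt\le2\eta-\frac k2|e_\iota|^2+I_\eta .$$
By Cauchy–Schwarz, the exceptional event contributes $o(1)$ to $\mathbb E\mathcal D_1=1$. By the choice of $k$, so does the event $\{|e_\iota|>\eta\}$. On the remaining event, $\|X-\phi\|_\infty\le2\eta$. Hence, eventually,
$$\mathbb P(\|X-\phi\|_\infty\le2\eta)\ge\tfrac12e^{-(I_\eta+2\eta)/r}.$$
Finally, $I_\eta\to I(\phi)$ as $\eta\to0$. ∎

### 6.3 Part (c)

Here $r=\rho$ and $\delta/r\to0$. Take $\theta=\delta$. By (6), (11) and Lemma 3,
$$\sup_t\Big|X_t-x_0-\int_0^t\bar f(X_s)\,ds-M_t\Big|\quad\text{is negligible.}\tag{13}$$
We claim that also
$$\sup_t\Big|r^{-1}\langle M\rangle_t-\int_0^tA(X_s)\,ds\Big|\quad\text{is negligible.}\tag{14}$$

In Lemma 8 we now have $\operatorname{av}(s^2)\to0$. By the ergodic theorem, $\mathcal E$ can be chosen so that finitely many prescribed time averages are close to their means on $\mathcal E$. This has two consequences.

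1. There is a function $\pi(R)$, tending to 0 as $R\to\infty$, such that $\operatorname{av}((w^2-R)_+)\le\pi(R)$ $\lambda$-h.p. for all $R,\lambda$. Indeed, $(w^2-R)_+\le(Cw(\beta^0)^2-R)_++Cs^2$.
2. For each $x$, the quantity $\sup_t|\int_0^t\bar S_{s/\delta}(x)\,ds-tA(x)|$ is negligible. This follows from Lemma 7 and Cauchy–Schwarz, since $S$ is quadratic in $\Gamma$.

By Proposition 4,
$$r^{-1}\langle M\rangle_t=\int_0^tS_{s/\delta}(Z_s)\,ds+O\big(\kappa\operatorname{av}(w^2)\big).$$
Since $|S_u|_l\le Cw_u^2$, fact 1 and Lemma 3 allow us to replace $S_{s/\delta}(Z_s)$ by $\bar S_{s/\delta}(X_s)$.

Fact 1 also bounds the increase of $\langle M\rangle$ over an interval of length $1/n$ by $Cr(R/n+\pi(R))$. So by (13) and Bernstein's inequality, $X$ is $\lambda$-h.p. within any prescribed distance of a step function on a fixed grid with values in a fixed finite set. Fact 2 and the bound $|\bar S_u|_1\le Cw_u^2$ now give (14).

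Stop $M$ when the trace of its bracket reaches $r(1+\sup\operatorname{tr}A)$. Let $\mathcal D$ be the stochastic exponential of $r^{-1}\int\xi\cdot dM$. By (13) and (14), Lemma 9 applies with $\Lambda=\xi\cdot\bar f+\frac12\xi\cdot A\xi$. This proves (c).

### 6.4 Part (b)

Here $r=\delta$ and $\rho/\delta\to\gamma^2$.

**Step 1: smoothing the noise.** For $\tau\in(0,1]$ put $v_u=(\beta_{u+\tau}-\beta_u)/\tau$. With $\theta=\tau\delta$, (11) gives $\theta Q\le C_\lambda\delta^2\tau^{2H}$. By Lemma 2 and Bernstein's inequality, $\lambda$-h.p.,
$$\sup_t\Big|X_t-x_0-\int_0^t(f+\gamma\sigma v_{s/\delta})(Z_s)\,ds\Big|\le C_\lambda\tau^H,\qquad\operatorname{av}(|v|^2)\le C_{\lambda,\tau}.\tag{15}$$
In particular $X$ is bounded $\lambda$-h.p. As $\tau$ is arbitrary, the maximal oscillation of $X$ over intervals of length $T\delta$ is negligible for each fixed $T$.

**Step 2: independent blocks.** By the Mandelbrot–Van Ness representation, $\beta$ is adapted to the increments of a two-sided Brownian motion $\mathsf W$, and
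$$v_u=\int q(u-s)\,d\mathsf W_s,\qquad q(u)=\frac{c_H'}\tau\Big[(u+\tau)_+^{H-1/2}-u_+^{H-1/2}\Big].$$
Since $H<1/2$, we have $q\in L^1\cap L^2$. Divide $\mathbb R$ into blocks $[jT,(j+1)T)$. Define $\hat v_u$ by restricting the integral for $v_u$ to the block containing $u$.

The quantity $\operatorname{av}|v-\hat v|$ is a seminorm of $\mathsf W$. Write $o_T(1)$ for terms that vanish as $T\to\infty$, uniformly in $\delta\le1/T$. The mean of this seminorm is $o_T(1)$, because $q\in L^2$. On the Cameron–Martin unit ball it is at most $\delta\|m\|_{L^2}$, where
$$m(s)=\int_0^{1/\delta}|q(u-s)|\,\mathbf 1\{u,s\text{ lie in different blocks}\}\,du .$$
Because $q\in L^1$, we have $\|m\|_{L^2}^2\le\|m\|_\infty\|m\|_{L^1}=o_T(1)/\delta$. Borell's inequality gives
$$\operatorname{av}|v-\hat v|\le(1+\sqrt\lambda)\,o_T(1)\qquad\lambda\text{-h.p.}\tag{16}$$

**Step 3: freezing the slow variable.** This step follows Khasminskii's method. Let $t_j=jT\delta$. On $[t_j,t_{j+1})$ put $\hat Z=(X_{t_j},\hat Y)$, where $\hat Y$ starts from $Y_{t_j}$ and solves the fast equation with $x$ frozen at $X_{t_j}$. Embed $\mathcal Y$ in a Euclidean space, and use the filtration generated by the past of $W$ and $\mathsf W$.

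Call a block *bad* if $X$ oscillates by at most $\eta'$ on it while $|Y-\hat Y|$ exceeds $\eta$. Stop when $X$ has moved by more than $\eta'$ and apply the usual Gronwall estimate for SDEs. This shows that, given the past, a block is bad with probability at most $\pi=C_T(\eta'/\eta)^2$.

There are $n\sim1/(T\delta)$ blocks. The probability that more than $\eta n$ of them are bad is at most $(2\pi^\eta)^n$. Since $\eta'$ is arbitrary and the block oscillation of $X$ is negligible, $\int_0^1|Z-\hat Z|^2dt$ is negligible.

Put
$$\Delta_j=\int_{jT}^{(j+1)T}(f+\gamma\sigma\hat v_u)(\hat Z_{\delta u})\,du .$$
Fix $\eta,\lambda$. Choose $\tau$ small and then $T$ large. Then (15), (16) and Cauchy–Schwarz give
$$\sup_t\Big|X_t-x_0-\delta\sum_{t_{j+1}\le t}\Delta_j\Big|\le\eta\qquad\lambda\text{-h.p.}\tag{17}$$
The variable $\Delta_j$ depends only on $Z_{t_j}$ and on the noise increments in its own block. Hence there is a deterministic continuous function $\Lambda^{\tau,T}$ with
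$$\mathbb E\big[e^{\xi\cdot\Delta_j}\,\big|\,\text{past at }t_j\big]=\exp\big(T\Lambda^{\tau,T}(Z_{t_j},\xi)\big).$$

**Step 4: the Hamiltonian.** We show that $\Lambda$ exists and that
$$\lim_{\tau\to0}\lim_{T\to\infty}\Lambda^{\tau,T}=\Lambda,\tag{18}$$
uniformly in $(x,y)$ and in bounded $\xi$.

Put $\psi_u=\xi^\top\sigma(x,y_u)\mathbf 1_{[0,T]}(u)$. Given $y$, the variance of $\int\psi_uv_u\,du$ is
$$\mathcal V_\tau=c_H''\int|\hat\psi(z)|^2\,|z|^{1-2H}\Big(\frac{\sin(\tau z/2)}{\tau z/2}\Big)^2dz,$$
where $\hat\psi$ is the Fourier transform. The variance of $\int\psi\,d\beta$ is $\mathcal V_0$. Define
$$F_T(t)=\frac1T\log\mathbb E_y\exp\Big(\int_0^T\xi\cdot f(x,y_u)\,du+\frac{\gamma^2}2\big[\mathcal V_\tau+t(\mathcal V_0-\mathcal V_\tau)\big]\Big).$$
Then $F_T(1)$ is the expression in the definition of $\Lambda$. Replacing $v$ by $\hat v$ changes the variance by $o(T)$ uniformly, since $q\in L^1$ and $\psi$ is bounded. So $\Lambda^{\tau,T}=F_T(0)+o_T(1)$.

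First fix $\tau$. The quantity $\mathcal V_\tau$ is a quadratic form in $\psi$ with an integrable convolution kernel. Cutting $[0,T]$ into pieces of length $T'$ therefore changes the exponent in $F_T(0)$ by at most $T\,o_{T'}(1)+O(T')$. Deleting the first unit of time changes it by $O(1)$. By the heat kernel bounds, $T'F_{T'}(0)$ thus depends on the starting point only up to $O(1)$. The Markov property gives
$$\limsup_{T\to\infty}\ \sup|F_T(0)-F_{T'}(0)|=o_{T'}(1),$$
where the supremum is over $x$, bounded $\xi$, and both starting points. So $F_T(0)$ converges uniformly to a limit that does not depend on $y$.

Next let $s=(1-H)/2$, so that $\frac12-H<s<\frac12$. The Fourier formula gives, for every $\eta>0$,
$$0\le\mathcal V_0-\mathcal V_\tau\le C\tau^H\|\psi\|^2_{W^{s,2}},\qquad\mathcal V_0\le\eta\|\psi\|^2_{W^{s,2}}+C_\eta T .$$
Fix $s'\in(s,\frac12)$. For $T\ge1$, the norm $\|\psi\|^2_{W^{s,2}}$ is at most $CT$ plus $C$ times the sum of the squared $s'$-Hölder norms of $\psi$ on the unit subintervals of $[0,T]$. These norms have uniformly Gaussian tails given the past. Hence $\mathbb E\exp(c\|\psi\|^2_{W^{s,2}})\le e^{CT}$ for some $c>0$.

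It follows that $F_T$ is bounded on $[0,c'\tau^{-H}]$, uniformly in $T$ and $\tau$. Since $F_T$ is convex and nondecreasing,
$$0\le F_T(1)-F_T(0)\le C\tau^H$$
for small $\tau$. This proves that $\Lambda$ exists and that (18) holds. It also shows that $\Lambda$ is continuous, convex in $\xi$, and bounded for bounded $\xi$.

Finally,
$$\mathcal V_0=\tfrac12H(1-2H)\iint_{\mathbb R^2}|\psi_u-\psi_{u'}|^2\,|u-u'|^{2H-2}\,du\,du' .$$
Start $y$ from $\mu_x$. Jensen's inequality and (2) give $\Lambda\ge\xi\cdot\bar f+\frac{\gamma^2}2\,\xi\cdot A\xi$.

**Step 5: conclusion.** For a step process $\xi$ as in Lemma 9, put
$$\mathcal D_t=\prod_{t_{j+1}\le t}\exp\big(\xi_{t_j}\cdot\Delta_j-T\Lambda^{\tau,T}(Z_{t_j},\xi_{t_j})\big).$$
This is a mean-one martingale in its own filtration. Take $\tau$ small and then $T$ large. By (18), $\mathbb E\mathcal D_1^2\le e^{C_R/\delta}$ with $C_R$ independent of these choices. Estimate (12) follows from (17), (18) and the negligible block oscillation of $X$. Lemma 9 proves (b), and completes the proof of Theorem 2. ∎
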